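\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\def\sq{\mathbin{\scriptscriptstyle\square}}
\def\A{{\mathfrak A}}
\def\B{{\mathfrak B}}
\def\S{{\cal S}}
\def\CC{{\cal C}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\LL{{\cal L}}
\def\T{{\cal T}}
\def\FQA{{\cal F}_Q(A^*)}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\m{{\mathfrak m}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Completely Isometric Representations of Arens Product Algebras on Spaces of Prescribed Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\small
Stokke attached to each operator module $X$ over a completely contractive Banach algebra $A$ a homogeneous left dual Banach algebra (HLDBA) acting completely isometrically on $X^*$. We determine which HLDBAs arise when $X$ is arbitrary, contains no copy of $\ell^1$, is Asplund, or is reflexive. Within each class, a faithful completely contractive weak$^*$-continuous representation can be replaced by a completely isometric one that detects the topological centre and satisfies a bicommutant theorem. For a left Arens product algebra, the possible geometry of $X$ is decided by the orbits of single functionals. This criterion fails for homogeneous norms within any factor $c>1$ of the norm of $A^*$. For every locally compact group $G$ we also characterize the unitary representations $\pi$ for which $LUC(G)^*$ acts completely isometrically on $B(\H_\pi)$. If $G$ is discrete, all such $\pi$ quasi-contain the regular representation exactly when $G$ is amenable.

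\smallskip
\noindent{\em Primary MSC codes:} 47L10, 47L25, 46H15, 46H25, 43A07, 43A20}
\end{abstract}

\section{Introduction}

The algebras $M(G)$, $VN(G)$, $WAP(G)^*$, $LUC(G)^*$ and $L^1(G)^{**}$ of a locally compact group $G$ have a common form. Each is a dual space, its product is weak$^*$-continuous in the first variable, and $L^1(G)$ maps into its topological centre with weak$^*$-dense range. With any Banach algebra $A$ in place of $L^1(G)$, Stokke \cite{Sto} calls such an object $\A$ a homogeneous left dual Banach algebra (HLDBA) over $A$, and realizes its predual as a subspace $\S$ of $A^*$ with a norm of its own. His main theorem starts from a completely contractive action $Q$ of $A$ on an operator space $X$ and produces a Fourier space $\FQA$. Its dual is the unique operator HLDBA having a weak$^*$-continuous completely isometric representation on $X^*$ that extends the dual action. The converse given there \cite[Corollary 4.7]{Sto} assumes that a suitable representation is already at hand. In this paper we start from $\A$ and ask which modules represent it.

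If nothing is required of $X$, the regular representation of the unitization will do; for unital Banach algebras this was observed by Gardella and Thiel \cite{GT}. At the other extreme, Daws \cite{Daws1,Daws2} and Uygul \cite{Uyg} proved that $X$ can be chosen reflexive when the product is separately weak$^*$-continuous, and Daws \cite{Daws3} added a bicommutant theorem. Separate continuity is also necessary for reflexivity, so these results do not reach any algebra whose topological centre is proper. In topological dynamics, the next two classes after the reflexive spaces are the Asplund spaces and the Rosenthal spaces, that is, those not containing $\ell^1$. Glasner and Megrelishvili \cite{GM1,GM2} represent dynamical systems and their enveloping semigroups on such spaces. For Banach algebras, the corresponding Asplund and tame functionals were introduced by Megrelishvili \cite{Meg} and recently described through Arens products by Komisarchik \cite{Kom}. We know of no isometric representation theorem for these two classes.

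Our main result, Theorem \ref{main}, treats all four classes together. It says that an operator HLDBA is $\FQA^*$ for a module $X$ in the class as soon as its points are separated by completely contractive weak$^*$-continuous representations on duals of spaces in the class. Moreover, $X$ can be chosen so that every matrix over $\S$ is a single coefficient, the topological centre consists of the elements that act weak$^*$-continuously, and $\A+\C I$ is its own bicommutant. Like the proofs of Daws and of Glasner and Megrelishvili, ours uses the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. The new difficulty is that a left multiplication on $\A$ need not be weak$^*$-continuous, nor a bounded limit of left multiplications that are.

In Section 4 we show that, when $\S$ carries the matrix norms of $A^*$, an Asplund (Rosenthal) module exists if and only if every orbit $\phi\cdot B_A$, $\phi\in\S$, is an Asplund (weakly precompact) set. In particular, $X^*$ can be chosen separable exactly when $\S$ is separable. One would like this criterion for every HLDBA, but it is false. For each $c>1$ we give a counterexample with $\|\cdot\|_{A^*}\le\|\cdot\|_\S\le c\|\cdot\|_{A^*}$, so the constant $1$ is sharp.

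Section 5 concerns the modules of trace class operators attached to unitary representations $\{\pi,\H\}$ of $G$. For the regular representation $\lambda$, Neufang proved that $LUC(G)^*$ acts completely isometrically on $B(\H)$; see \cite[Corollary 5.9]{Sto}. Stokke \cite[Section 5.4]{Sto} asked about the Fourier spaces obtained from other $\pi$. We find all $\pi$ for which Neufang's theorem holds.
\begin{itemize}
\item For arbitrary $G$, it holds if and only if the states of $\pi$ contain a net that is topologically invariant in the Herz--Schur norm (Theorem \ref{unitary}).
\item For discrete amenable $G$, it holds if and only if a multiple of $\pi$ contains $\lambda$. For every discrete non-amenable $G$, it holds for some $\pi$ disjoint from $\lambda$ (Theorem \ref{amenable}).
\end{itemize}

\section{Preliminary definitions and results}

We write $B_E$ for the closed unit ball of $E$, and abbreviate completely bounded and completely contractive to c.b.\ and c.c. A bilinear map is c.c.\ if $\|[x_{ij}\cdot y_{kl}]\|\le\|[x_{ij}]\|\,\|[y_{kl}]\|$. The weak$^*$-topology of $CB(X^*)$ comes from $X^*\widehat\otimes X$. Our reference for operator spaces is \cite{ER}. Sections 3 and 4 remain valid in the category of Banach spaces if one ignores all matrix levels but the first.

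Let $A$ be a c.c.\ Banach algebra. An {\it operator HLDBA} over $A$ is a c.c.\ Banach algebra $\A=\S^*$ in which $\mu\mapsto\mu\nu$ is weak$^*$-continuous for each $\nu$, together with a c.c.\ homomorphism $\eta$ from $A$ into
$$Z_t(\A)=\{\mu:\nu\mapsto\mu\nu\text{ is weak$^*$-continuous}\}$$
whose range is weak$^*$-dense in $\A$. Through $\eta^*$ we view $\S$ as a right submodule of $A^*$, where $\la\phi\cdot a,b\ra=\la\phi,ab\ra$. The formula $\la\mu,\nu\sq\phi\ra=\la\mu\nu,\phi\ra$ defines a c.c.\ left action of $\A$ on $\S$. We call $\A$ an {\it operator left Arens product algebra} if $\|\cdot\|_\S=\|\cdot\|_{A^*}$ at every matrix level.

If $Q$ is a c.c.\ right action of $A$ on $X$, its coefficients are given by $\la x^*\cdot x,a\ra=\la x^*,x\cdot a\ra$. The Fourier space $\FQA$ is the range of the induced map $X^*\widehat\otimes X\to A^*$, with the quotient matrix norms. An equation $\S=\FQA$ will always include equality of the matrix norms. We use \cite[Theorems 3.4, 4.2 and 4.6]{Sto} in the following form.

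\begin{thm}[Stokke]\label{stokke}
We have $\S=\FQA$ if and only if there is a weak$^*$-continuous completely isometric homomorphism $\Gamma:\A\to CB(X^*)$ with $\Gamma(\eta(a))=Q(\cdot,a)^*$ for all $a\in A$.
\end{thm}

Throughout, $\CC$ is one of the following classes, and a bounded subset of a Banach space is called {\it small} if it has the matching property.
\begin{center}
\begin{tabular}{l|l}
class $\CC$ & small sets\\ \hline
all Banach spaces & all bounded sets\\
Rosenthal spaces & weakly precompact sets\\
Asplund spaces & Asplund sets\\
reflexive spaces & relatively weakly compact sets
\end{tabular}
\end{center}
Here $W\subseteq E$ is weakly precompact if each sequence in $W$ has a weak Cauchy subsequence. It is an Asplund set if $E^*$ is separable for the seminorm $\sup_{x\in D}|\la\cdot,x\ra|$ whenever $D\subseteq W$ is countable. The following facts are standard \cite{DFJP,Fab,GM1,GM2}.
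\begin{itemize}
\item[(S1)] $E\in\CC$ if and only if $B_E$ is small, and $\CC$ is closed under arbitrary $\ell^2$-sums.
\item[(S2)] Subsets, finite unions, bounded linear images and closed absolutely convex hulls of small sets are small.
\item[(S3)] If for each $\eps>0$ there is a small $W_\eps$ with $W\subseteq W_\eps+\eps B_E$, then $W$ is small.
\end{itemize}

We need an operator space structure on $\ell^2$-sums. In place of the complex interpolation used in \cite{Uyg}, a column construction suffices.

\begin{lem}\label{sum}
The $\ell^2$-sum $\Sigma$ of operator spaces $E_i$ can be given an operator space structure with the following properties.
\begin{itemize}
\item[(a)] The coordinate inclusions and projections are c.c.
\item[(b)] If $\Sigma'$ is the sum of the $E_i'$ and the maps $T_i:E_i^*\to M_m((E_i')^*)$ are c.c., then so is $\oplus T_i:\Sigma^*\to M_m((\Sigma')^*)$.
\end{itemize}
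\end{lem}

\begin{proof}
Given a finite set $F$ and c.c.\ maps $u_i:E_i^*\to M_r$ $(i\in F)$, let $u$ send $(f_i)\in\Sigma^*$ to the block column $(u_i(f_i))_{i\in F}$. For $f=(f_i)\in M_n(\Sigma^*)$ put $\|f\|=\sup_u\|u_n(f)\|$, where $u_n$ is the amplification of $u$. Then
$$\sup\|f_i\|\le\|f\|\le\Big(\sum\|f_i\|^2\Big)^{1/2},$$
and taking $r=1$ gives equality on the right when $n=1$. Since $CB(E_i^*,M_r)=M_r(E_i)^{**}$, Goldstine's theorem allows us to use only weak$^*$-continuous $u_i$. Hence these matrix norms are dual to the ones defined by $M_r(\Sigma)\subseteq CB(\Sigma^*,M_r)$. The displayed inequalities give (a). For (b), let $u'$ be the column of c.c.\ maps $u_i':(E_i')^*\to M_r$. Up to a permutation of rows, $u'_m\circ(\oplus T_i)$ is the column of the c.c.\ maps $(u_i')_m\circ T_i:E_i^*\to M_{mr}$.
\end{proof}

\section{The representation theorem}

Fix an operator HLDBA $\A=\S^*$ over $A$. Let $\A^\#=\A\oplus_1\C1$ be its unitization, the operator space dual of $\S^\#=\S\oplus_\infty\C$. A map on an $\ell^1$-sum is c.c.\ when it is c.c.\ on each summand, so the product $\A\times\A^\#\to\A^\#$ is c.c. For $\nu\in\A^\#$, the map $R_\nu:\mu\mapsto\mu\nu$ is c.b.\ and weak$^*$-continuous on $\A^\#$.

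\begin{dfn}
Let $u$ be a weak$^*$-continuous c.b.\ map of $\A^\#$ into a dual operator space $Y^*$. The matrix seminorm $p([\nu_{kl}])=\|[u(\nu_{kl})]\|$ is a {\it $\CC$-gauge} if
\begin{itemize}
\item[(i)] $p([\mu_{ij}\nu_{kl}])\le\|\mu\|\,p(\nu)$ for all $\mu\in M_r(\A)$ and $\nu\in M_m(\A^\#)$; and
\item[(ii)] $W_p=\{\phi\in\S^\#:|\la\nu,\phi\ra|\le p(\nu)\text{ for all }\nu\in\A^\#\}$ is small.
\end{itemize}
\end{dfn}

By the bipolar theorem, $W_p$ is the closure of $u_*(B_Y)$. It follows from (S2) that positive multiples and finite maxima of $\CC$-gauges are $\CC$-gauges, and that $p\circ R_\nu$ is a $\CC$-gauge whenever $p$ is. We write $CB_A(X)$ for the c.b.\ module maps on a right $A$-module $X$.

\begin{thm}\label{main}
The following statements are equivalent, and they always hold when $\CC$ is the class of all Banach spaces.
\begin{itemize}
\item[(i)] The points of $\A$ are separated by weak$^*$-continuous c.c.\ homomorphisms $\A\to CB(Y^*)$ with $Y\in\CC$.
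\item[(ii)] The $\CC$-gauges separate the points of $\A^\#$.
\item[(iii)] $\S=\FQA$ for a c.c.\ action $Q$ of $A$ on an operator space $X\in\CC$.
\end{itemize}
When they hold, $Q$ and the completely isometric representation $\Gamma:\A\to CB(X^*)$ can be chosen with these further properties.
\begin{itemize}
\item[(a)] Each $\phi\in M_m(\S)$ with $\|\phi\|_\S<1$ equals $[x^*\cdot x_{kl}]$, where $\|x^*\|\le1$ and $\|[x_{kl}]\|<1$.
\item[(b)] $\Gamma(\mu)$ is weak$^*$-continuous on $X^*$ if and only if $\mu\in Z_t(\A)$.
\item[(c)] $\Gamma(\A)+\C I$ is the commutant in $B(X^*)$ of $\{S^*:S\in CB_A(X)\}$. In particular, it is its own bicommutant.
\end{itemize}
\end{thm}

We first build the summands of $X$. A {\it scale} is a sequence $\p=(p_n)_{n\ge0}$ of $\CC$-gauges with $p_0=0$ and $p_{n+1}\ge2p_n$. The matrix norm
$$N_n=\max(p_n,2^{-n}\|\cdot\|)$$
on $\A^\#$ is induced by a weak$^*$-continuous isomorphic embedding into a dual operator space. It is therefore dual to an operator space structure on $\S^\#$. Call the resulting space $E_n$, and write $|\cdot|_n$ for the norms of $E_n$ and $E_n^{**}$. Let $\Sigma$ be the sum of the $E_n$ given by Lemma \ref{sum}, and let
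$$X_\p=\Big\{\phi\in\S^\#:\sum_n|\phi|_n^2<\infty\Big\},$$
regarded as the closed subspace of constant sequences in $\Sigma$. As $E_0=\S^\#$, the inclusion $j_\p:X_\p\to\S^\#$ is c.c.

\begin{lem}\label{scale}
The space $X_\p$ belongs to $\CC$, and $j_\p^*$ has norm-dense range. There is a c.c.\ homomorphism $\Gamma_\p:\A\to CB(X_\p^*)$ such that
\begin{equation}\label{action}
\Gamma_\p(\mu)j_\p^*\nu=j_\p^*(\mu\nu)\qquad(\mu\in\A,\ \nu\in\A^\#),
\end{equation}
and $\Gamma_\p(\mu)$ is weak$^*$-continuous for $\mu\in Z_t(\A)$.
\end{lem}

\begin{proof}
Write $j=j_\p$, $W_n=W_{p_n}$ and $B=B_{\S^\#}$. A finitely supported $(\nu_n)\in\Sigma^*$ restricts on $X_\p$ to $j^*(\sum\nu_n)$, so $j^*$ has dense range. The unit ball of $E_n$ is the closed convex hull of $W_n\cup2^{-n}B$. Hence $j(B_{X_\p})\subseteq W_n+2^{1-n}B$ for every $n$, and the closed convex set $j(B_{X_\p})$ is small by (S3). Every functional on $X_\p$ is a uniform limit on $B_{X_\p}$ of functionals $j^*\nu$. Consequently the restriction of $j$ to $B_{X_\p}$ is a weak homeomorphism onto its image, and its inverse preserves weak Cauchy sequences and Asplund sets. So $B_{X_\p}$ is small.

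By Lemma \ref{sum}(b), $L(\mu)(\nu_n)=(\mu\nu_n)$ defines a c.c.\ homomorphism $L:\A\to CB(\Sigma^*)$. It induces the required $\Gamma_\p$ on $X_\p^*=\Sigma^*/X_\p^\perp$ once we show that $X_\p^\perp$ is invariant. Let $\|\mu\|\le1$ and $\phi\in X_\p$, and define $\Phi\in(\A^\#)^*$ by $\Phi(\nu)=\la\mu\nu,\phi\ra$. Then $|\Phi|_n\le t_n:=|\phi|_n$. We must show that the constant sequence $\Phi\in\Sigma^{**}$ lies in $X_\p^{\perp\perp}$.

Fix $k$. By Goldstine's theorem and the description of $B_{E_k}$, we can write
$$\Phi=\Phi'+\Phi'',\qquad \Phi'\in t_k\overline{W_k}^{\,{\rm wk}^*},\qquad\|\Phi''\|\le2^{-k}t_k .$$
For $n\ge k$ we have $N_n\ge2^{n-k}p_k$, so $|\cdot|_n\le2^{k-n}$ on $\overline{W_k}^{\,{\rm wk}^*}$. Thus $W_k$ is a bounded subset of $X_\p$. A net in $t_kW_k$ converging weak$^*$ to $\Phi'$ is then bounded and coordinatewise convergent in $\Sigma^{**}$, which shows that $\Phi'\in X_\p^{\perp\perp}$. Moreover,
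$$|\Phi''|_n\le2^{n-k}t_k\quad(n\le k),\qquad|\Phi''|_n\le t_n+2^{k-n}t_k\quad(n>k).$$
The distance from $\Phi$ to $X_\p^{\perp\perp}$ is therefore at most $2t_k+(\sum_{n>k}t_n^2)^{1/2}$, which tends to $0$ as $k\to\infty$.

Finally, if $\mu\in Z_t(\A)$, then $L(\mu)$ is the adjoint of a diagonal operator on $\Sigma$. This operator preserves constant sequences, and $\Gamma_\p(\mu)$ is the adjoint of its restriction.
\end{proof}

\begin{lem}\label{norm}
Suppose that the $\CC$-gauges separate the points of $\A^\#$. For $\phi\in M_m(\S^\#)$ and $\eps>0$ there is a scale $\p$ with $\phi\in M_m(X_\p)$ and $\|\phi\|_{M_m(X_\p)}\le\|\phi\|+\eps$.
\end{lem}

\begin{proof}
The union of the sets $W_q$ over all $\CC$-gauges $q$ is a linear subspace of $\S^\#$, and it is norm-dense by the Hahn--Banach theorem. Given $\psi\in\S^\#$, $n\ge1$ and $\delta>0$, choose $q$ and $\psi'\in W_q$ with $\|\psi-\psi'\|\le2^{-n-1}\delta$. Then $|\psi|_n\le\delta$ whenever $p_n\ge2q/\delta$. Applying this to the entries of $\phi$, we can choose $p_n\ge2p_{n-1}$ recursively so that $\|\phi\|_{M_m(E_n)}\le2^{-n}\eps$ for $n\ge1$. Now use Lemma \ref{sum}(a) and the triangle inequality.
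\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\CC$ is the class of all spaces, the matrix norm of $\A^\#$ is a $\CC$-gauge. Theorem \ref{stokke} shows that (iii) implies (i). If $\Theta:\A\to CB(Y^*)$ is as in (i) and $y^*\in Y^*$, then $\nu+\alpha1\mapsto\Theta(\nu)y^*+\alpha y^*$ defines a $\CC$-gauge. So does $\nu+\alpha1\mapsto\alpha$. Hence (i) implies (ii).

Assume (ii). Let $X\in\CC$ be the sum of the $X_\p$ over the set of all scales, and let $\Gamma=\oplus\Gamma_\p$. This is a c.c.\ homomorphism by Lemma \ref{sum}. The tensors $j_\p^*\nu\otimes\phi$, $\phi\in X_\q$, span a dense subspace of $X^*\widehat\otimes X$. The value of $\Gamma(\mu)$ on such a tensor is $\la\mu\nu,\phi\ra$ if $\p=\q$ and $0$ otherwise, so $\Gamma$ is weak$^*$-continuous. For $\mu\in Z_t(\A)$ the operator $\Gamma(\mu)$ has a preadjoint, and $Q(x,a)=\Gamma(\eta(a))_*x$ is a c.c.\ right action.

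Let $\phi\in M_m(\S)$ have norm less than $1$. By Lemma \ref{norm}, $\phi$ is an element $[x_{kl}]$ of norm less than $1$ in some $M_m(X_\p)$. With $x^*=j_\p^*1$, equation (\ref{action}) gives
\begin{equation}\label{coef}
\la\mu,\phi_{kl}\ra=\la\Gamma(\mu)x^*,x_{kl}\ra\qquad(\mu\in\A).
\end{equation}
This proves (a). It also gives $\|[\la\mu_{ij},\phi_{kl}\ra]\|\le\|[\Gamma(\mu_{ij})]\|$ for every matrix $[\mu_{ij}]$ over $\A$. So $\Gamma$ is completely isometric, and (iii) follows from Theorem \ref{stokke}. If $\Gamma(\mu)=S^*$, then (\ref{coef}) with $m=1$ shows that $\la\mu\nu,\phi\ra=\la\Gamma(\nu)x^*,Sx\ra$ is weak$^*$-continuous in $\nu$. This completes (b).

If $S\in CB_A(X)$, then $S^*$ commutes with $\Gamma(\eta(A))$, and hence with $\Gamma(\A)$ by weak$^*$-continuity. Conversely, suppose that $T\in B(X^*)$ commutes with every such $S^*$. Taking for $S$ the coordinate projections, we get $T=\oplus T_\p$. Let $\nu\in\A^\#$, and let $\p,\q$ be scales with $q_n\ge p_n\circ R_\nu$ for all $n$. The maps $R_\nu:(\A^\#,N_n^\q)\to(\A^\#,N_n^\p)$ are weak$^*$-continuous and uniformly c.b. By Lemma \ref{sum}, their preadjoints give a c.b.\ map $S:X_\p\to X_\q$ with $S^*j_\q^*\mu=j_\p^*(\mu\nu)$. It is a module map by (\ref{action}). Extending it by zero to $X$, we obtain $T_\p S^*=S^*T_\q$. Put $\omega_\p=T_\p j_\p^*1$ for each scale $\p$. Then
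\begin{equation}\label{comm}
T_\p j_\p^*\nu=S^*\omega_\q .
\end{equation}
With $\nu=1$ this says that $\omega_\q$ extends $\omega_\p$ whenever $\q\ge\p$. The scales are directed, so by Lemma \ref{norm} the $\omega_\p$ combine to a linear functional $\omega$ on $\S^\#$ with $\|\omega\|\le\|T\|$. Write $\omega=\mu+\alpha1\in\A^\#$. Now (\ref{comm}) reads $T_\p j_\p^*\nu=j_\p^*(\omega\nu)$, and the density of the range of $j_\p^*$ gives $T=\Gamma(\mu)+\alpha I$.
\end{proof}

\begin{remarks}
(a) If $\A$ has an identity of norm one, the proof works with $\A$ in place of $\A^\#$. Then $\Gamma$ is unital and $\Gamma(\A)''=\Gamma(\A)$.

\noindent(b) The theorem does not extend to super-reflexive spaces. The algebra $\ell^1(\mathbb Z)=c_0(\mathbb Z)^*$ acts faithfully, contractively and weak$^*$-continuously on $\ell^2(\mathbb Z)$. It is not Arens regular, whereas every closed subalgebra of $B(E)$ is Arens regular when $E$ is super-reflexive \cite{Daws0}.
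\end{remarks}

\section{Orbits and the geometry of the module}

For left Arens product algebras we now reduce the conditions of Theorem \ref{main} to a test on single functionals. We then show that the assumption on the norm cannot be weakened by any constant factor.

\subsection{Left Arens product algebras}

\begin{thm}\label{orbit}
Let $\A=\S^*$ be an operator left Arens product algebra over $A$. The statements of Theorem \ref{main} hold if and only if $\phi\cdot B_A$ is small for every $\phi\in\S$.
\end{thm}

\begin{proof}
If they hold, then $\phi=x^*\cdot x$ for a module $X\in\CC$, and $\phi\cdot B_A$ lies in the small set $\|x\|\,x^*\cdot B_X$. Conversely, suppose that $\phi\cdot B_A$ is small, and define
$$u:\A^\#\to A^*\oplus_\infty\C,\qquad u(\nu+\alpha1)=(\nu\sq\phi+\alpha\phi,\ \la\nu,\phi\ra).$$
This c.b.\ map is the adjoint of $(a,\beta)\mapsto(\phi\cdot a+\beta\phi,\la\phi,a\ra)$, which sends the unit ball to a small subset of $\S^\#$. Take $[\nu_{kl}+\alpha_{kl}1]\in M_m(\A^\#)$ and put $\psi_{kl}=\nu_{kl}\sq\phi+\alpha_{kl}\phi$. For $\mu\in M_r(\A)$,
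$$\|[u(\mu_{ij}(\nu_{kl}+\alpha_{kl}1))]\|=\|[(\mu_{ij}\sq\psi_{kl},\la\mu_{ij},\psi_{kl}\ra)]\|\le\|\mu\|\,\|\psi\|_\S .$$
Since $\|\psi\|_\S=\|\psi\|_{A^*}\le\|[u(\nu_{kl}+\alpha_{kl}1)]\|$, the map $u$ defines a $\CC$-gauge. These gauges, together with the one given by $\nu+\alpha1\mapsto\alpha$, separate points.
\end{proof}

\begin{cor}\label{separable}
Let $\S^*$ be an operator left Arens product algebra over $A$. Then $\S$ is separable if and only if $\S=\FQA$ for a module $X$ with separable dual.
\end{cor}

\begin{proof}
If $X^*$ is separable, so is $X^*\widehat\otimes X$ and hence its quotient $\FQA$. Suppose that $\S$ is separable. For $\nu\in\S^*$ we have $\nu\sq\phi\in\S$ and
\begin{equation}\label{asp}
\sup_{a\in B_A}|\la\nu,\phi\cdot a\ra|\le\|\nu\sq\phi\|_\S ,
\end{equation}
so every $\phi\cdot B_A$ is an Asplund set. In the proof of Theorem \ref{main}, keep countably many scales, enough to obtain (\ref{coef}) on a dense subset of the open unit ball of each $M_m(\S)$. Then $\Gamma$ is still completely isometric, and $X$ is a separable Asplund space.
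\end{proof}

\begin{remarks}
(a) The functionals $\phi\in A^*$ with $\phi\cdot B_A$ small form a closed right submodule by (S2) and (S3). It is left introverted, because $(\nu\sq\phi)\cdot a=\nu\sq(\phi\cdot a)$ for $\nu\in A^{**}$. Thus the right Asplund (right tame) functionals of \cite{Kom,Meg} are exactly the coefficients of one Asplund (Rosenthal) module. No approximate identity is needed.

\noindent(b) If $Z_t(\A)=\A$, then $\A$ is an operator left Arens product algebra over itself, and the sets $\phi\cdot B_\A$ are weakly compact. Statement (ii) of Theorem \ref{main} does not involve $A$, so it holds for the reflexive class. This recovers the representation theorems of \cite{Daws1,Daws2,Daws3,Uyg}.
\end{remarks}

\subsection{Sharpness of the norm hypothesis}

\begin{thm}\label{sharp}
For each $c>1$ there is an operator HLDBA $\A=\S^*$ over a c.c.\ Banach algebra $A$ such that
\begin{itemize}
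\item[(a)] $\|\cdot\|_\S\le c\|\cdot\|_{A^*}$ at every matrix level;
\item[(b)] $\S$ is separable and every $\phi\cdot B_A$, $\phi\in\S$, is an Asplund set;
\item[(c)] if $\Gamma:\A\to B(Y^*)$ is a faithful contractive weak$^*$-continuous homomorphism, then $Y$ contains a copy of $\ell^1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Omega_0$ consist of the empty word. For $l\ge1$ let $\Omega_l=\N^{l-1}\times(\N\cup\{\infty\})$, where the last factor is the one-point compactification of $\N$. Put $\Omega=\bigcup\Omega_l$ and $\T=\bigcup\N^l$. Let $d(x)$ be the number of finite letters of $x\in\Omega$, and write $t\preceq x$ if $t$ is an initial segment of $x$. Let $V$ be the $\ell^\infty$-sum of the spaces $\ell^1(\Omega_l)$, with predual the $\ell^1$-sum of the $C_0(\Omega_l)$. Let $\B$ consist of the matrices $b:\T\times\Omega\to\C$ such that $b(t,x)=0$ unless $t\preceq x$, and
$$\|b\|=\sum_{t\in\T}\sum_{l\ge0}\ \sup_{x\in\Omega_l}c^{\,d(x)-d(t)}|b(t,x)|<\infty .$$
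Call the restriction of $b$ to $\{t\}\times\Omega_l$ a {\it block}. The space $\B$ is the dual of a $c_0$-sum of weighted $\ell^1$-spaces, one for each block, and on bounded sets weak$^*$-convergence is entrywise convergence. Define
$$(bb')(t,x)=\sum_{s\in\T}b(t,s)b'(s,x),\qquad bv=\sum_{t\in\T}\Big(\sum_{x\in\Omega}b(t,x)v(x)\Big)\delta_t\quad(v\in V).$$
If $b$ and $b'$ are single blocks in rows $t$ and $s$, then $bb'$ is the single block $b(t,s)b'(s,\cdot)$ in row $t$. The weights are multiplicative and at least $1$, so $\B$ is a Banach algebra and $V$ is a contractive left $\B$-module. Put
$$\A=\B\oplus_1V,\qquad(b,v)(b',v')=(bb',bv').$$
Its predual $\S$ is separable.

Each entry of $bb'$ is a finite sum, so the product of $\B$ is separately weak$^*$-continuous. Fix $v\in V$ and $f\in C_0(\Omega_k)$. The functional $b\mapsto\la bv,f\ra$ vanishes on the block $(t,l)$ unless $t\in\N^k$. In that case it is weak$^*$-continuous on the block, with norm at most
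$$\|f\|\,c^{\,k+1-l}\sum_{x\in\Omega_l,\ t\preceq x}|v(x)| .$$
These numbers are summable over $(t,l)$ because $c>1$. Hence $b\mapsto bv$ is weak$^*$-continuous, and so the product of $\A$ is weak$^*$-continuous in the first variable.

Let $A=Z_t(\A)$. It contains $(b,v)$ whenever $b$ has finitely many nonzero blocks, each of them continuous and compactly supported. A bounded function on the clopen set $\{x\in\Omega_l:t\preceq x\}$ is a pointwise limit of continuous compactly supported functions of no larger supremum norm. The weight varies by a factor of at most $c$ within a block. Thus $B_\A$ lies in the weak$^*$-closure of $cB_A$. Give $\A$ and $A$ their maximal operator space structures. Then $\A$ is an operator HLDBA over $A$. Statement (a) holds at the first level, and hence at all levels because $\S$ and $A^*$ are minimal. Statement (b) follows from (\ref{asp}).

Let $\Gamma$ be as in (c). Choose $y^*$ so that the weak$^*$-lower semicontinuous seminorm $p(v)=\|\Gamma(0,v)y^*\|$ satisfies $p(\delta_\emptyset)>1$. Note that $p(bv)\le\|b\|p(v)$. Suppose that $t\in\T$ and $p(\delta_t)>1$. The matrix unit at $(t,t\infty)$ has norm $1$ and sends $\delta_{t\infty}$ to $\delta_t$, so $p(\delta_{t\infty})>1$. As $\delta_{tn}\to\delta_{t\infty}$ weak$^*$, we have $p(\delta_{tn})>1$ for some $n$. By induction there are $t_k\in\N^k$ with $p(\delta_{t_k})>1$ for all $k$.

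For $\alpha\in\ell^\infty$ let $v_\alpha=(\alpha_k\delta_{t_k})_k\in V$. Applying the matrix units at $(t_k,t_k)$ gives $p(v_\alpha)\ge\|\alpha\|_\infty$. So $\ell^\infty$ embeds in $Y^*$, and $Y$ contains $\ell^1$ by the Bessaga--Pe\l czy\'nski theorem \cite{BP}.
\end{proof}

Corollary \ref{separable}, applied to $(\S,\|\cdot\|_{A^*})$, gives this algebra a faithful weak$^*$-continuous representation of c.b.\ norm at most $c$ on a separable dual space. So the bound $1$ in statement (i) of Theorem \ref{main} is sharp as well.

\section{Examples from unitary representations}

Let $\{\pi,\H\}$ be a continuous unitary representation of a locally compact group $G$. Let $Q_\pi$ be the action of $L^1(G)$ on the trace class operators obtained by integrating $K\cdot s=\pi(s^{-1})K\pi(s)$. By \cite[Section 5.4]{Sto}, $Q_\pi$ is c.c., and its dual action extends to a c.c.\ weak$^*$-continuous representation $\Gamma_\pi:LUC(G)^*\to CB(B(\H))$, where
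$$\la\Gamma_\pi(\mu)(T)\xi|\zeta\ra=\big\la\mu,\ s\mapsto\la T\pi(s^{-1})\xi|\pi(s^{-1})\zeta\ra\big\ra .$$
By Theorem \ref{stokke}, ${\cal F}_{Q_\pi}(L^1(G)^*)=LUC(G)$ exactly when $\Gamma_\pi$ is completely isometric.

\subsection{Completely isometric representations of $LUC(G)^*$ on $B(\H)$}

Put $\K=\H\otimes\ell^2$, $\sigma=\pi\otimes1$ and $\xi_s=\sigma(s)\xi$. Let $P_\pi$ be the set of functions $s\mapsto\la\xi_s|\xi\ra$ with $\xi$ a unit vector in $\K$. We write $\check\phi(s)=\phi(s^{-1})$ and $RUC(G)=\{\check\phi:\phi\in LUC(G)\}$. The Schur multiplier norm of a kernel on $G\times G$ is denoted $\|\cdot\|_\m$. We use the standard estimate
\begin{equation}\label{schur}
\|[\la x_s|y_t\ra]\|_\m\le\sup\|x_s\|\,\sup\|y_t\| .
\end{equation}
A function $u$ is identified with the kernel $u(t^{-1}s)$, so that $\|u\|_\m$ is its Herz--Schur norm.

\begin{thm}\label{unitary}
The following statements are equivalent.
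\begin{itemize}
\item[(a)] $\Gamma_\pi$ is completely isometric.
\item[(b)] $\|\Gamma_\pi(\mu)\|_{cb}=\|\mu\|$ for every $\mu\in LUC(G)^*$.
\item[(c)] There is a net $(u_i)$ in $P_\pi$ with $\|wu_i-u_i\|_\m\to0$ for every $w\in P_\lambda$.
\end{itemize}
\end{thm}

We need two lemmas. The first is a form of the continuity of Stinespring dilations due to Kretschmann, Schlingemann and Werner \cite{KSW}.

\begin{lem}\label{gram}
Let $(x_s)$ and $(y_s)$ be families of unit vectors in two Hilbert spaces, with Gram kernels $k_x=[\la x_s|x_t\ra]$ and $k_y=[\la y_s|y_t\ra]$.
\begin{itemize}
\item[(a)] If a contraction $R$ satisfies $\Re\la Rx_s|y_s\ra\ge1-\eps$ for all $s$, then $\|Rx_s-y_s\|$ and $\|R^*y_s-x_s\|$ are at most $\sqrt{2\eps}$, and $\|k_x-k_y\|_\m\le2\sqrt{2\eps}$.
\item[(b)] If $\|k_x-k_y\|_\m\le2\eps$, then such a contraction exists.
\end{itemize}
\end{lem}

\begin{proof}
For (a), expand the squared norms, and apply (\ref{schur}) to
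$$\la x_s|x_t\ra-\la y_s|y_t\ra=\la x_s|x_t-R^*y_t\ra+\la Rx_s-y_s|y_t\ra .$$
For (b), by the minimax theorem and weak operator compactness it suffices to find, for each probability vector $(c_s)$ on a finite set $D$, a contraction $R$ with $\Re\sum c_s\la Rx_s|y_s\ra\ge1-\eps$. Define $X$ and $Y$ on $\ell^2(D)$ by $X\delta_s=\sqrt{c_s}\,x_s$ and $Y\delta_s=\sqrt{c_s}\,y_s$. The transpose of $X^*X-Y^*Y$ is the Schur product of $k_x-k_y$ with a rank-one projection, so its trace norm is at most $2\eps$. The Powers--St\o rmer inequality gives $\|\,|X|-|Y|\,\|_2^2\le2\eps$, that is, ${\rm tr}(|Y||X|)\ge1-\eps$. With polar decompositions $X=U_1|X|$ and $Y=U_2|Y|$, take $R=U_2U_1^*$.
\end{proof}

\begin{lem}\label{local}
Assume (b) of Theorem \ref{unitary}. Let $U$ be an open neighbourhood of $e$ and let $0<\eps<1$. Then there are a unit vector $\xi\in\K$, Hilbert spaces $\LL_t$ $(t\in G)$, a contraction $R:\K\to\bigoplus_{t\in G}\LL_t$ and unit vectors $y_s\in\bigoplus_{t\in sU}\LL_t$ such that $\Re\la R\xi_s|y_s\ra\ge1-\eps$ for all $s\in G$.
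\end{lem}

\begin{proof}
Consider the functions $\psi(s)=\la T\xi_s|\zeta_s\ra$, where $T$ is a contraction on $\K$ and $\xi,\zeta$ are unit vectors. They form an absolutely convex set, since $\sigma\oplus\sigma\cong\sigma$, and $\sup_\psi|\la\mu,\check\psi\ra|=\|\Gamma_\pi(\mu)\|_{cb}$. By (b) and the Hahn--Banach theorem they are dense in the unit ball of $RUC(G)$. So for each $\phi\in RUC(G)$ with $|\phi|=1$ and each $\delta>0$ there are such $T,\xi,\zeta$ with
\begin{equation}\label{impl}
\Re\la T\xi_s|\phi(s)\zeta_s\ra\ge1-\delta\qquad(s\in G).
\end{equation}

{\it Case 1: $G$ is not compact.} We pack many functions into one by disjoint translation, as in Neufang's factorization method \cite{Neu}. Choose a compact symmetric neighbourhood $V$ of $e$ with $V^3\subseteq U$, and a continuous $h:G\to[0,1]$ equal to $1$ on $V^2$ and $0$ off $V^3$. Let $\Lambda$ be a maximal set for which the sets $tV$ $(t\in\Lambda)$ are disjoint, so that $G=\Lambda V^2$. For $\omega\in\Omega=\{\pm1\}^\Lambda$ put
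\begin{equation}\label{signs}
\phi_\omega(s)=\exp\Big(\frac{i\pi}{2}\sum_{t\in\Lambda}\omega_th(t^{-1}s)\Big).
\end{equation}
By comparing Haar measures, at most $|V^4|/|V|$ terms are nonzero at any point. Hence $\phi_\omega\in RUC(G)$.

The set $\Lambda$ is infinite and meets each compact set in a finite set, so fewer than $|\Lambda|$ compact sets cannot cover $G$. List as $(F_\alpha,\omega^\alpha)_{\alpha<|\Lambda|}$ all nonempty finite subsets of $\Lambda$ with all choices of signs. By recursion choose $x_\alpha\in G$ so that the sets $x_\alpha F_\alpha V^3$ are disjoint. Define $\phi\in RUC(G)$ as in (\ref{signs}), using the set $\bigcup x_\alpha F_\alpha$ with the translated signs. Take $T,\xi,\zeta$ as in (\ref{impl}) with $\delta=\eps$. Give $\Omega$ its Haar probability measure, and define $y_s\in L^2(\Omega;\K)$ by $y_s(\omega)=\phi_\omega(s)\zeta_s$.

Let $D\subseteq G$ be finite and nonempty, and put $F=\Lambda\cap DV^3$. For $\omega\in\Omega$ let $\alpha$ be the index of $(F,\omega|_F)$, and put $T_\omega=\sigma(x_\alpha)^*T\sigma(x_\alpha)$. For $s\in D$ we have $s\in FV^2$, and hence $\phi(x_\alpha s)=\phi_\omega(s)$. So the contraction $R_D:\K\to L^2(\Omega;\K)$ given by $(R_Dz)(\omega)=T_\omega z$ satisfies $\Re\la R_D\xi_s|y_s\ra\ge1-\eps$ for $s\in D$. Let $R$ be a weak operator cluster point of $(R_D)$.

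As a function of $\omega$, $y_s$ depends only on the $\omega_t$ with $t\in sU$. Its mean is zero because $h(t^{-1}s)=1$ for some $t\in\Lambda$. Its Walsh expansion therefore involves only nonempty subsets of $\Lambda\cap sU$. Assign each nonempty finite subset of $\Lambda$ to one of its points, and the empty set to $e$. Let $\LL_t$ be the sum of the Walsh components of $L^2(\Omega;\K)$ assigned to $t$.

\smallskip
{\it Case 2: $G$ is compact.} Choose a continuous $h:G\to[0,1]$ with $h(e)=1$ and $h=0$ off $U$, and put $\theta_t(s)=h(ts)-h(s)$. If $\theta_t(s)=\theta_t(s')$ for all $t$, then $h(ts)-h(ts')$ is constant in $t$, and integration shows that the constant is $0$. Taking $t=s^{-1}$ gives $s'\in sU$. By compactness there are a finite set $F$ and $\gamma>0$ with
$$\max_{t\in F}|\sin\theta_t(s)-\sin\theta_t(s')|\ge\gamma\qquad\text{whenever }s'\notin sU .$$
Put $f_t^\pm=(1\pm ie^{i\theta_t})/2$, so that $|f_t^\pm|^2=(1\mp\sin\theta_t)/2$. Let $t_1,\dots,t_n$ list each element of $F$ exactly $N$ times, and put $f_\omega=\prod_kf_{t_k}^{\omega_k}$ for $\omega\in\{\pm\}^n$. Then $\mathbb P_s(\omega)=|f_\omega(s)|^2$ is the law of $n$ independent coin tosses.

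Let $\Omega_s$ be the set of $\omega$ for which, for each $t\in F$, the frequency of $+$ among the $N$ tosses labelled $t$ is within $\gamma/5$ of $|f_t^+(s)|^2$. By Chebyshev's inequality we can fix $N$ with $\mathbb P_s(\Omega_s)\ge1-\eps/2$ for all $s$. Note that $\Omega_s\cap\Omega_{s'}\neq\emptyset$ forces $s'\in sU$. Assign each $\omega$ to some $s'$ with $\omega\in\Omega_{s'}$, or to $e$ if there is none. Let $\LL_t$ be the sum of the summands of $\bigoplus_\omega\K$ assigned to $t$. Let $y_s$ be the normalization of $(1_{\Omega_s}(\omega)f_\omega(s)\xi_s)_\omega$, with $\xi$ chosen next.

Apply (\ref{impl}) to $\phi=e^{ih}$ and put $S_t=T^*\sigma(t)^*T\sigma(t)$. By Lemma \ref{gram}(a),
$$\|S_t\xi_s-e^{i\theta_t(s)}\xi_s\|\le2\sqrt{2\delta}.$$
With $K_t^\pm=(1\pm iS_t)/2$, the column $(K_t^+,K_t^-)$ is a contraction by the parallelogram law. Hence so is the column $R=(K_{t_1}^{\omega_1}\cdots K_{t_n}^{\omega_n})_\omega$. Since $n$ is fixed, $\la R\xi_s|y_s\ra$ tends to $\mathbb P_s(\Omega_s)^{1/2}$ uniformly in $s$ as $\delta\to0$. A sufficiently small $\delta$ completes the proof.
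\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
Clearly (a) implies (b). Assume (b). For each pair $(U,\eps)$ take the objects of Lemma \ref{local}, and put $u(s)=\la\xi_s|\xi\ra$. Then $\|u-k_y\|_\m\le2\sqrt{2\eps}$. Let $w(s)=\la g_s|g\ra$ belong to $P_\lambda$, where $g_s=(\lambda(s)\otimes1)g$, and put $\delta=\sup_{t\in U}\|g_t-g\|$. The isometry that sends $z\in\LL_t$ to $z\otimes g_t$ maps $y_s$ to within $\delta$ of $y_s\otimes g_s$. So $\|k_y-wk_y\|_\m\le2\delta$ by (\ref{schur}), and
$$\|wu-u\|_\m\le2\delta+4\sqrt{2\eps}.$$
Letting $U$ shrink and $\eps\to0$ gives (c).

Assume (c). Let $\phi\in M_m(RUC(G))$ have norm at most $1$, and let $\eps>0$. Choose a neighbourhood $U$ of $e$ with $\|\phi(st)-\phi(s)\|\le\eps$ for $s\in G$ and $t\in U$. Let $g\in L^2(G)$ be a unit vector supported in $U$. By (c) and Lemma \ref{gram}, there are a unit vector $\xi\in\K$ and a contraction $R:\K\to\K\otimes L^2(G)$ with $\|R\xi_s-\xi_s\otimes\lambda(s)g\|\le\eps$ for all $s$. Let $M_f$ denote multiplication by $f$, and put
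$$T_{ij}=R^*(1\otimes M_{\phi_{ij}})R,\qquad\psi_{ij}(s)=\la T_{ij}\xi_s|\xi_s\ra .$$
Then $\|[T_{ij}]\|\le1$ and $\|\psi-\phi\|\le3\eps$. For $\mu\in M_r(LUC(G)^*)$ we have
$$\|[\la\mu_{kl},\check\psi_{ij}\ra]\|\le\|[\Gamma_\pi(\mu_{kl})]\| .$$
Indeed, if $\xi\in\H\otimes\C^n$, the matrix on the left is obtained by compressing the $T_{ij}$ to $\H\otimes\C^n$, applying $\Gamma_\pi(\mu_{kl})\otimes{\rm id}_n$, and then applying the vector state of $\xi$. The general case follows by approximating $\xi$. Taking the supremum over $\phi$ gives $(1-3\eps)\|\mu\|\le\|[\Gamma_\pi(\mu_{kl})]\|$, which proves (a).
\end{proof}

\subsection{Discrete groups and amenability}

If $G$ is discrete, then $\delta_e\in P_\lambda$ and $w\delta_e=\delta_e$ for all $w\in P_\lambda$. Condition (c) then says that $\delta_e$ lies in the $\|\cdot\|_\m$-closure of $P_\pi$.

\begin{thm}\label{amenable}
Let $G$ be a discrete group.
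\begin{itemize}
\item[(a)] If $G$ is amenable, then $\Gamma_\pi$ is completely isometric if and only if $\lambda$ is contained in a multiple of $\pi$.
\item[(b)] If $G$ is not amenable, then $\Gamma_\pi$ is completely isometric for some $\pi$ disjoint from $\lambda$.
\end{itemize}
\end{thm}

Regard the group ring $\C G$ as a subalgebra of $VN(G)$, with canonical trace $\tau$, and put $\hat v(x)=\tau(v\lambda(x))$. For a random element $z$ of $VN(G)$ write $\|z\|_p=(\E\tau|z|^p)^{1/p}$. The multiplier estimate in the next lemma follows Bo\.zejko's use of Littlewood functions \cite{Boz}.

\begin{lem}\label{random}
Let $G$ be non-amenable and $\eps>0$. There is a random $b\in\C G$, supported in a fixed finite set, such that $v=b^*b-1$ satisfies $\E v=0$, $\|v\|_4^4\le25$, $\E\|\hat v\|_\m\le\eps$, and $\|k^*vk\|_2\ge\tau(k^*k)$ for every fixed $k\in VN(G)$.
\end{lem}

\begin{proof}
By Kesten's criterion and passage to convolution powers, there is a finitely supported probability measure $m$ with $\rho=\|\lambda(m)\|$ as small as we wish. Let $(g_s)$ be independent standard complex Gaussian variables, and put $b=\sum\sqrt{m(s)}\,g_s\lambda(s)$. Then
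$$v=\sum_{s,t}\sqrt{m(s)m(t)}\,(\overline{g_s}g_t-\delta_{st})\,\lambda(s^{-1}t),$$
and the variables $\overline{g_s}g_t-\delta_{st}$ are orthonormal with mean zero. Hence $\E v=0$ and
$$\|k^*vk\|_2=\Big\|\sum_sm(s)\lambda(s)kk^*\lambda(s)^*\Big\|_2\ge\tau(k^*k).$$
Wick's formula expresses $\E\tau((b^*b)^4)$ as a sum of $4!$ terms of modulus at most $1$. Since $(x-1)^4\le x^4+1$ for $x\ge0$, we get $\|v\|_4^4\le25$.

We have $\E|\hat v(x)|^2=\kappa(x)$, where $\kappa=\check m*m$. Gaussian hypercontractivity for polynomials of degree two \cite[Theorem 5.10]{Jan} gives $\E|\hat v(x)|^4\le81\kappa(x)^2$. Write $\hat v=v_1+v_2$, where $v_1$ is the restriction of $\hat v$ to the set $\{|\hat v|^2\le\kappa/\rho\}$. Then $\E\sum_x|v_2(x)|^2\le81\rho$. By (\ref{schur}), the multiplier norm of a matrix is at most the supremum of the $\ell^2$-norms of its rows, and likewise for its columns. So $\E\|v_2\|_\m\le9\sqrt\rho$.

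Since $\|\lambda(\kappa)\|=\rho^2$, every finite set $D$ satisfies $\sum_{s,t\in D}|v_1(t^{-1}s)|^2\le\rho|D|$. Removing one point at a time, we can list $D$ as $s_1,\dots,s_n$ with $\sum_{j\ge i}|v_1(s_j^{-1}s_i)|^2\le\rho$ for each $i$. As $|v_1|$ is symmetric, the upper triangular part of this matrix has rows of norm at most $\sqrt\rho$, and the remaining part has columns of norm at most $\sqrt\rho$. Thus $\|v_1\|_\m\le2\sqrt\rho$ and $\E\|\hat v\|_\m\le11\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
(a) For amenable $G$, the Herz--Schur norm agrees on $B(G)$ with the Fourier--Stieltjes norm \cite{BF,DH}. The set $P_\pi$ is closed in the latter, being the normal state space of $\pi(G)''$. So condition (c) says that $\delta_e\in P_\pi$, that is, that $\sigma$ contains $\lambda$.

(b) Let $\cal P$ be the $\|\cdot\|_\m$-closure of $\{\widehat{a^*a}:a\in\C G\}$. This is a complete metric space of positive definite functions, and it contains $\delta_e$. Extend each $u\in\cal P$ linearly to $\C G$ and form the parallel sum
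$$\beta(u)=\inf_{x\in\C G}\big\{u(x^*x)+\|1-x\|_2^2\big\}\in[0,1].$$
The function $\beta$ is upper semicontinuous, so its points of continuity are dense by Baire's theorem. We will show that $\beta$ vanishes at these points.

Let $h=a^*a\ne0$ and $r=(1+h)^{-1}$. Completing the square gives $\beta(\hat h)=1-\tau(r)=\tau(hr)$. With $b$ and $v$ from Lemma \ref{random}, put $z=a^*va$, $h'=(ba)^*(ba)=h+z$ and $r'=(1+h')^{-1}$. From $r'=r-rzr+rzr'zr$ and $\E z=0$ we obtain
$$\beta(\hat h)-\E\beta(\widehat{h'})=\|(r')^{1/2}zr\|_2^2\ge\|rzr\|_1^2 .$$
The last step is the Cauchy--Schwarz inequality together with $\|r(1+h')^{1/2}\|_2^2=\tau(r)\le1$. Now $rzr=k^*vk$, where $k=ar$ is a contraction and $\tau(k^*k)=\tau(hr^2)\ge\tau(hr)^2/\tau(h)$. H\"older's inequality $\|\cdot\|_2^6\le\|\cdot\|_1^2\|\cdot\|_4^4$ and Lemma \ref{random} yield
\begin{equation}\label{drop}
\beta(\hat h)-\E\beta(\widehat{h'})\ge\frac{\beta(\hat h)^{12}}{25\,\tau(h)^6}.
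\end{equation}
On the other hand, $\|\cdot\|_\m$ is invariant under left and right translation. Hence $\E\|\widehat{h'}-\hat h\|_\m\le\|a\|_{\ell^1}^2\,\E\|\hat v\|_\m$, which can be made arbitrarily small for fixed $a$. So the oscillation of $\beta$ on every neighbourhood of $\hat h$ is at least the right side of (\ref{drop}). Letting $\hat h$ tend to a point of continuity $u\ne0$, we conclude that $\beta(u)=0$.

Let $(\pi_u,\xi)$ be the cyclic representation of such a $u$. There are $x_n\in\C G$ with $\pi_u(x_n)\xi\to0$ and $\|x_n-1\|_2\to0$. If $R$ intertwines $\pi_u$ with $\lambda$, then $x_n*R\xi=R\pi_u(x_n)\xi\to0$ in $\ell^2(G)$, while $x_n*R\xi\to R\xi$ uniformly. So $R\xi=0$ and $R=0$. Thus $\pi_u$ is disjoint from $\lambda$.

Finally, choose nonzero points of continuity $u_n\to\delta_e$ and put $\pi=\bigoplus\pi_{u_n}$. Then $\pi$ is disjoint from $\lambda$, and the functions $u_n/u_n(e)\in P_\pi$ converge to $\delta_e$ in $\|\cdot\|_\m$. By Theorem \ref{unitary}, $\Gamma_\pi$ is completely isometric.
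\end{proof}

We do not know whether part (b) extends to every non-amenable locally compact group.

\end{document}
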